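# Strong odd colorings beyond bounded expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph with star chromatic number $k$ has strong odd chromatic number at most $2^{O(k^2)}$. This extends the known theorems for minor-closed classes and classes of bounded expansion, and it characterizes the subgraph-closed classes on which the parameter is bounded. We also settle a question of Goetze et al.: hypergraphs of maximum degree $d$ have bounded strong odd chromatic number if and only if $d\le 3$. Finally, $2^{O(t\log t)}$ colors suffice for $K_t$-minor-free graphs, and $n^{o(1)}$ colors suffice in nowhere dense classes.

## 1. Introduction

A proper vertex coloring of a graph $G$ is *strong odd* if every color appears zero or an odd number of times in every open neighborhood. The least number of colors in such a coloring is $\chi_{so}(G)$. The notion is due to Kwon and Park [11].

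### Previous results

Caro, Petruševski, Škrekovski and Tuza [3] proved that $\chi_{so}$ is bounded on planar graphs. Goetze, Klute, Knauer, Parada, Peña and Ueckerdt [8] proved that it is bounded on every proper minor-closed class. Pilipczuk [15] extended this to classes of bounded expansion, and from neighborhoods to balls of any fixed radius. To our knowledge, this is the most general previous result.

A *star coloring* is a proper coloring with no two-colored path on four vertices. The least number of colors in a star coloring is $\chi_s(G)$. Classes of bounded expansion have bounded $\chi_s$, but the converse fails. For example, the incidence graph of any $k$-partite hypergraph has $\chi_s\le k+1$, and already for $k=2$ these graphs do not form a nowhere dense class.

Goetze et al. [8, Question 2] asked whether the vertices of a hypergraph of bounded degree can be colored with boundedly many colors so that every hyperedge contains each color zero or an odd number of times. This holds for degree two [12], and they noted that degree three was open. They showed that a positive answer would bound $\chi_{so}$ in terms of $\chi_s$.

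### New results

The answer to the hypergraph question turns out to be negative. Its intended consequence is nevertheless true.

**Theorem 1.** Every graph $G$ with $\chi_s(G)\le k$ satisfies $\chi_{so}(G)\le 2^{O(k^2)}$.

For subgraph-closed classes, no weaker hypothesis suffices. Recall that the *odd chromatic number* $\chi_o$ requires only a proper coloring in which every nonempty neighborhood contains some color an odd number of times.

**Corollary 2.** For a class of graphs closed under subgraphs, the following are equivalent: $\chi_{so}$ is bounded; $\chi_o$ is bounded; $\chi_s$ is bounded.

We treat hypergraphs in the dual form, as an edge-coloring problem. Hypergraphs are finite and may have repeated or empty edges. The *rank* is the maximum size of an edge. A hypergraph is *$k$-partite* if its vertices can be partitioned into $k$ parts, each meeting every edge at most once.

A set of edges is *odd* if every vertex lies in zero or an odd number of them. Let $o(H)$ be the least number of odd sets that partition $E(H)$. By duality, the question of [8] asks whether $o(H)$ is bounded in terms of the rank.

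**Theorem 3.**

- **(a)** Every $k$-partite hypergraph $H$ satisfies $o(H)\le 2^{O(k^2)}$.
- **(b)** There is an absolute constant bounding $o(H)$ for all $H$ of rank at most $3$.
- **(c)** For each fixed $d\ge4$, the maximum of $o(H)$ over hypergraphs of rank at most $d$ with $n$ edges is $\Theta(\log n)$.

Our last result is quantitative. The proof in [8] uses the graph minor structure theorem, and its recursion takes an exponential at every step of an induction on treewidth. The theorem in [15] is stated without an explicit bound.

**Theorem 4.**

- **(a)** Every $K_t$-minor-free graph $G$ satisfies $\chi_{so}(G)\le 2^{O(t\log t)}$.
- **(b)** Fix a nowhere dense class, an integer $r\ge1$ and $\varepsilon>0$. Every $n$-vertex graph in the class has a proper coloring with $O(n^\varepsilon)$ colors in which every ball of radius $r$ contains each color zero or an odd number of times. In particular, $\chi_{so}=O(n^\varepsilon)$ on the class.

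The graph $G_k$ of [8, Section 1] is obtained from a binary tree of height $k$ by joining each leaf to all its ancestors. It has $\chi_{so}\ge 2^k+1$, treewidth at most $k$, and $\chi_s\le k+1$ (color by depth). Thus exponential growth is necessary in Theorem 1, and Theorem 4(a) is optimal up to the factor $\log t$ in the exponent. We do not determine the exact exponents.

### Notation and tools

Logarithms are binary unless written $\ln$. We also write $o(A)$ for a set $A$ of edges. If $R$ is a set of vertices, $A-R$ is obtained by deleting the vertices of $R$ from every edge of $A$, keeping multiplicities. The *codegree* of two vertices is the number of edges containing both.

A *matching* is a set of pairwise disjoint edges, so every matching is odd. A hypergraph of rank at most $1$ has $o\le2$, because every finite set splits into at most two sets of odd size.

We use three standard results.

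- **Bounded differences** [13]. Let $X$ be a function of independent variables such that changing variable $i$ changes $X$ by at most $c_i$. For $s>0$, each of the events $X\ge \mathbb EX+s$ and $X\le \mathbb EX-s$ has probability at most $\exp(-2s^2/\sum_i c_i^2)$.
- **Local lemma** [2]. Suppose each of finitely many events has probability at most $q$ and is mutually independent of all but at most $\delta$ others. If $\mathrm e\,q(\delta+1)\le1$, then with positive probability none occurs.
- **Haxell's theorem** [9]. Suppose the vertices of a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, are partitioned into sets of size at least $2\Delta$. Then some independent set contains one vertex from each set.

## 2. A decomposition lemma

We want to ignore one vertex of each edge, color by induction, and then repair the parity at the ignored vertices with reserved edges. The following structure allows this.

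An *$m$-block* with *root set* $R$ is a union of pairwise disjoint edge sets $A,F_1,\dots,F_m$ such that:

1. every edge of $A$ meets $R$;
2. each $F_j=\{f_j(v):v\in R\}$ is a matching, where $f_j(v)\cap R=\{v\}$ and $f_j(v)\setminus\{v\}$ meets no edge of $A$.

**Lemma 5.** If $o(A-R)\le m$, then the block can be partitioned into at most $2m$ odd sets.

*Proof.* Partition $A$ into possibly empty sets $A_1,\dots,A_m$ in which every vertex outside $R$ has zero or odd degree. For each $v\in R$ of even degree in $A_j$, add $f_j(v)$ to $A_j$.

Every root now has odd degree. The other vertices of the added edges have degree one, and all remaining degrees are unchanged. So the enlarged set $A_j$ is odd. The unused part of each $F_j$ is a matching, and is also odd. ∎

**Lemma 6.** There is an absolute constant $C$ with the following property. Let $d\ge2$ and $m\ge1$ be integers, and put $Q=2^{Cd}\log(2m)$. The edges of every $d$-uniform hypergraph $H$ can be partitioned into:

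- at most $Qm$ matchings;
- at most $Q$ $m$-blocks;
- a set $E^*$ in which every edge contains an edge of $\Gamma$, where $\Gamma$ is a simple graph on $V(H)$ of maximum degree at most $Q$.

*Proof.* Set

$$K=16d^2,\quad g=K\binom{2d}{d},\quad \rho=2^{1-d},\quad \eta=\frac{\rho}{8d},\quad \lambda=\frac{2\eta^2}{d},\quad b=\frac{4gm}{\rho},$$

and

$$D=\left\lceil\max\left\{\frac{16}{\lambda^2},\ \frac2\lambda\ln(2\mathrm e\, g d^2b^2)\right\}\right\rceil,\qquad N=bD.$$

Then $b$ is an integer, $g=2^{O(d)}$, and $D\le2^{O(d)}\log(2m)$. We have both $\lambda D/2\ge 2\sqrt D\ge2\ln D$ and $\lambda D/2\ge\ln(2\mathrm e\,gd^2b^2)$. Therefore

$$\mathrm e\cdot 2g\exp(-\lambda D)\cdot(dN)^2\le1. \tag{1}$$

**Step 1: a reservoir of edges.** Let $M\subseteq E(H)$ be maximal subject to having all degrees at most $N$ and all codegrees at most $b$. Let $Z$ be the set of vertices of degree exactly $N$ in $M$. Let $\Gamma$ consist of the pairs of codegree exactly $b$ in $M$. Its maximum degree is at most $(d-1)N/b\le dD$.

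Let $E^*$ consist of the edges outside $M$ that avoid $Z$. By maximality of $M$, each of them contains an edge of $\Gamma$.

**Step 2: random labels.** Give every vertex $v$ independent uniform labels $\alpha(v)\in[2d]$ and $\beta(v)\in[K]$. A *type* is a pair $\gamma=(B,a)$ with $B\subseteq[2d]$, $|B|=d$ and $a\in[K]$. There are $g$ types. Put

$$L_\gamma=\alpha^{-1}(B),\qquad R_\gamma=\{v\in Z\setminus L_\gamma:\beta(v)=a\}.$$

For a vertex $u$, define two counts:

- $X(u,\gamma)$ is the number of $f\in M$ with $u\in f$ and $f\setminus\{u\}\subseteq L_\gamma$.
- $Y(u,\gamma)$ is the number of $f\in M$ with $u\in f$ for which some $v\in f\setminus\{u\}$ satisfies $\beta(v)=a$ and $f\setminus\{u,v\}\subseteq L_\gamma$.

Each vertex lies in $L_\gamma$ with probability $1/2$, so

$$\mathbb EX(u,\gamma)=\rho\deg_M(u),\qquad \mathbb EY(u,\gamma)\le N(d-1)\frac{2\rho}{K}\le\eta N.$$

Neither count depends on the labels of $u$. Changing the labels of $w\ne u$ changes either count by at most the codegree of $u$ and $w$ in $M$. The squares of these codegrees sum to at most $bdN$. Hence a deviation of $\eta N$ from the mean in a given direction has probability at most

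$$\exp\bigl(-2\eta^2N^2/(bdN)\bigr)=\exp(-\lambda D).$$

Call $u$ *bad* if, for some $\gamma$, either $X(u,\gamma)<\rho\deg_M(u)-\eta N$ or $Y(u,\gamma)>2\eta N$. This event has probability at most $2g\exp(-\lambda D)$. It is determined by the labels of the at most $(d-1)N$ neighbors of $u$ in $M$. It is therefore mutually independent of all but at most $((d-1)N)^2\le(dN)^2-1$ other such events.

By (1) and the local lemma, we may fix labels with no bad vertex. Then, for every $\gamma$,

$$X(v,\gamma)\ge\frac{3\rho N}{4}\quad(v\in Z),\qquad Y(u,\gamma)\le\frac{\rho N}{4d}\quad(u\in V(H)). \tag{2}$$

**Step 3: the matchings of the blocks.** For each type $\gamma$ we choose $m$ matchings in $M$. Each will consist of one edge $f(v)\ni v$ for every $v\in R_\gamma$, with $f(v)\setminus\{v\}\subseteq L_\gamma$. We choose these $gm$ matchings one at a time and never reuse an edge.

Suppose the next matching has type $\gamma$. For $v\in R_\gamma$, let $P_v$ be the set of unused edges counted by $X(v,\gamma)$. Earlier matchings used at most $gm\le\rho N/4$ edges at $v$, so $|P_v|\ge\rho N/2$ by (2). The sets $P_v$ are disjoint, because $v$ is the only vertex outside $L_\gamma$ in an edge of $P_v$.

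Form a graph on $\bigcup_v P_v$ by joining $f\in P_v$ and $f'\in P_{v'}$ whenever $v\neq v'$ and $f\cap f'\ne\emptyset$. A common vertex $u$ of such edges lies in $L_\gamma$, and $f'$ is counted by $Y(u,\gamma)$. By (2), this graph has maximum degree at most $\rho N/4$. Haxell's theorem gives the required matching.

**Step 4: the blocks.** Consider an edge $f\notin M\cup E^*$. Choose $z\in f\cap Z$ and a $d$-element set $B\subseteq[2d]\setminus\alpha(f)$. Assign $f$ to the type $\gamma=(B,\beta(z))$. Then $f$ avoids $L_\gamma$ and contains $z\in R_\gamma$.

Hence the edges assigned to $\gamma$, together with the $m$ matchings of type $\gamma$, form an $m$-block with root set $R_\gamma$.

Only the unused edges of $M$ remain. Each meets fewer than $dN$ others, so they split greedily into $dN=d2^{d+1}gD\,m$ matchings. All three bounds in the lemma hold when $C$ is large enough. ∎

## 3. Partite hypergraphs and star colorings

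**Proof of Theorem 3(a).** Let $p(k)$ be the supremum of $o(H)$ over $k$-partite hypergraphs. Then $p(1)\le2$. Let $k\ge2$, assume that $P=p(k-1)$ is finite, and put $m=kP$.

Every $k$-partite hypergraph of rank at most $k-1$ has $o\le m$: sort its edges according to a part that they miss.

Let $H$ have parts $V_1,\dots,V_k$. Its edges of size less than $k$ need at most $m$ odd sets. Apply Lemma 6, with $d=k$, to the other edges. In each block, $A-R$ is $k$-partite and has rank at most $k-1$. By Lemma 5, the blocks and the matchings together need at most $3Qm$ odd sets.

It remains to partition $E^*$. By König's edge-coloring theorem, the edges of $\Gamma$ between any two parts split into at most $Q$ matchings. Assign each member of $E^*$ to one of these at most $\binom k2Q$ matchings from which it contains a pair.

Consider the set $E_J$ assigned to a matching $J$ between $V_i$ and $V_j$. In each edge of $E_J$, the vertex in $V_i$ and the vertex in $V_j$ are partners in $J$. Thus every vertex of $V_j$ that occurs in $E_J$ lies in exactly the same edges of $E_J$ as its partner. Its parity condition is redundant, and so

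$$o(E_J)=o(E_J-V_j)\le P.$$

Altogether,

$$p(k)\le m+3Qm+\binom k2QP\le 2^{O(k)}P\log(2P).$$

For $x_k=\log(2p(k))$ this gives $x_k\le x_{k-1}+\log x_{k-1}+O(k)$. By induction, $x_k\le C'k^2$ for a sufficiently large constant $C'$. ∎

The next reduction is essentially the one in [8, Section 8]. The additional observation is that the resulting hypergraphs are partite.

**Proof of Theorem 1.** Fix a star coloring of $G$ with $k$ colors. We may assume $k\ge2$. For a color class $U$, let $W$ be the set of vertices with at least two neighbors in $U$. Form a hypergraph on $W$ with one edge $N(u)\cap W$ for each $u\in U$.

The other $k-1$ colors make this hypergraph $(k-1)$-partite. Indeed, suppose that distinct $v,v'\in N(u)\cap W$ have the same color. Choose $u'\in N(v)\cap U$ with $u'\ne u$. Then $v'uvu'$ is a two-colored path, a contradiction.

Hence $U$ splits into at most $p(k-1)$ sets, in each of which every vertex of $W$ has zero or an odd number of neighbors. Vertices outside $W$ have at most one neighbor in $U$, so the same holds for them. Refining every color class in this way gives

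$$\chi_{so}(G)\le k\,p(k-1)\le2^{O(k^2)}.\qquad ∎$$

**Proof of Corollary 2.** By Theorem 1 and the inequality $\chi_o\le\chi_{so}$, it suffices to show that bounded $\chi_o$ implies bounded $\chi_s$.

We use the following theorem of Dvořák [4]. If $\chi(G)\le c$, and $\chi(F)\le c$ for every graph $F$ whose 1-subdivision is a subgraph of $G$, then the acyclic chromatic number $\chi_a(G)$ is bounded in terms of $c$. We also use $\chi_s\le\chi_a(2\chi_a-1)$ [1].

Suppose $\chi_o\le c$ on the class, and let $G$ belong to it. Then $\chi(G)\le c$. If the 1-subdivision of $F$ is a subgraph of $G$, it has an odd $c$-coloring. In this coloring the two neighbors of each subdivision vertex have different colors, so $\chi(F)\le c$. The two cited results now bound $\chi_s(G)$. ∎

## 4. Hypergraphs of bounded rank

**Proof of Theorem 3(b).** In this proof, "bounded" means bounded by an absolute constant.

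Every loopless multigraph has $o\le6$ [12]. Hence every hypergraph of rank at most $2$ has $o\le8$, and we may assume that $H$ is 3-uniform.

Apply Lemma 6 with $d=3$ and $m=8$. By Lemma 5, only $E^*$ remains to be handled. Since $\Gamma$ is a union of boundedly many matchings, it suffices to treat a set of triples that each contain a pair from one matching $J$.

**Reduction to a digraph.** Extend $J$ to a perfect matching by giving each uncovered vertex a new isolated partner. Write its pairs as $\{x_a,y_a\}$ for $a\in I$. Every triple has the form $\{x_a,y_a,x_b\}$ or $\{x_a,y_a,y_b\}$ with $a\ne b$. We treat the two forms separately, and by symmetry consider only the first.

Represent $\{x_a,y_a,x_b\}$ by an arc $a\to b$. This gives a loopless directed multigraph on $I$. Looking at the degrees of $y_a$ and $x_a$ shows that a set of arcs represents an odd set exactly when

$$\text{at every node, the out-degree and the total degree are each zero or odd.} \tag{3}$$

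If the underlying graph of a set of arcs has a proper $q$-coloring $c$, the corresponding triples form a $2q$-partite hypergraph: put $x_a$ in part $(c(a),0)$ and $y_a$ in part $(c(a),1)$. By Theorem 3(a), it therefore suffices to remove boundedly many disjoint sets satisfying (3) so that the remaining graph has bounded chromatic number.

**A second decomposition.** Apply Lemma 6 with $d=2$ and $m=1$ to the underlying multigraph. The matchings and the exceptional set $E^*$ of this decomposition have bounded chromatic number.

Consider a block $A\cup F_1$ with root set $R$. Write $R=R^+\cup R^-$, where the arc $f_1(v)$ leaves $v$ for $v\in R^+$ and enters $v$ for $v\in R^-$. We remove two sets from the block.

*First set.* Start with the arcs of $A$ that have both ends in $R^+$. At each node of odd in-degree, discard one entering arc. Then add $f_1(v)$ for every $v\in R^+$ whose out-degree is even. Every node of $R^+$ now has odd out-degree and even in-degree. Every other node meets at most one arc. Thus (3) holds.

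*Second set.* Start with the arcs of $A$ that have both ends in $R^-$. At each node of positive even out-degree, discard one leaving arc. Then add $f_1(v)$ for every $v\in R^-$ whose total degree is even. Every node of $R^-$ now has zero or odd out-degree and odd total degree. Every other node meets at most one arc. Again (3) holds.

What remains of the block consists of:

- a subset of the matching $F_1$;
- two sets of discarded arcs, one of maximum in-degree at most one and one of maximum out-degree at most one;
- arcs joining different members of the partition $R^+,R^-,I\setminus R$.

Each of these four graphs is 3-colorable. There are boundedly many blocks, and the chromatic number of a union is at most the product of the chromatic numbers. So the whole remaining graph has bounded chromatic number. ∎

**Proof of Theorem 3(c).** For the upper bound, a uniformly random map $V(H)\to[d]$ is injective on a given edge with probability at least $d!/d^d\ge \mathrm e^{-d}$. By a union bound, there are $\lfloor \mathrm e^d\ln n\rfloor+1$ maps such that every edge is mapped injectively by one of them. Assign each edge to such a map. The edges assigned to one map form a $d$-partite hypergraph, so

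$$o(H)\le(\mathrm e^d\ln n+1)\,p(d).$$

For the lower bound, we encode the shift graph of Erdős and Hajnal [5]. Take vertices $a_i,b_i,c_i$ for $i\in[s]$, and edges

$$f_{ij}=\{a_i,c_i,b_j,c_j\}\qquad(1\le i<j\le s).$$

Color the edges with $q$ colors so that every color class is odd. The edges at $c_i$ are the disjoint union of those at $a_i$ and those at $b_i$. No color appears at both $a_i$ and $b_i$, since it would then appear a positive even number of times at $c_i$.

Let $S_i$ be the set of colors appearing at $b_i$. For $i<j$, the color of $f_{ij}$ lies in $S_j\setminus S_i$. The sets $S_1,\dots,S_s$ are therefore distinct, and $q\ge\log s$. Taking $s$ maximal with $\binom s2\le n$, and adding isolated edges to reach $n$ edges, gives $q=\Omega(\log n)$. ∎

## 5. Excluded minors and nowhere dense classes

Given a linear order on $V(G)$, a vertex $w$ is *weakly $s$-reachable* from $u$ if some $u$–$w$ path of length at most $s$ has $w$ as its least vertex. The *weak coloring number* $\operatorname{wcol}_s(G)$ is the minimum, over all orders, of the maximum number of vertices weakly $s$-reachable from one vertex, counting that vertex itself.

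Fix $r\ge1$, and write $B(v)$ for the ball of radius $r$ around $v$. A *semi-ladder of length $h$ in $X\subseteq V(G)$* consists of $u_1,\dots,u_h\in X$ and $v_1,\dots,v_h\in V(G)$ such that

$$u_i\notin B(v_i)\ \text{ for all } i,\qquad u_j\in B(v_i)\ \text{ for all } i<j.$$

Let $\ell_r(G)$ be the maximum length of a semi-ladder in $V(G)$.

The next proof combines Pilipczuk's idea of inducting on semi-ladder length [15] with the standard device of clustering by least reachable vertices, as in [7].

**Proposition 7.** Let $k=\operatorname{wcol}_{4r}(G)$ and $\theta=2(r+1)k+1$. Then $G$ has a proper coloring with at most $2k\,\theta^{\ell_r(G)}$ colors in which every ball of radius $r$ contains each color zero or an odd number of times.

*Proof.* Fix an order attaining $k$. Greedy coloring gives a map $c:V(G)\to[k]$ such that $c(w)\neq c(u)$ whenever $w\ne u$ is weakly $4r$-reachable from $u$. In particular, $c$ is proper.

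Call a vertex set *good* if it has odd size and meets every ball in zero or an odd number of vertices. It suffices to prove the following claim and apply it to each color class of $c$.

*Claim. If $X$ has no semi-ladder of length greater than $h$, then $X$ can be partitioned into at most $2\theta^h$ good sets.*

We use induction on $h$. Call a vertex $v$, and its ball, *relevant* if $X\not\subseteq B(v)$. An odd-size subset of $X$ automatically satisfies the condition for every ball that is not relevant.

Let $X_0$ be the set of vertices of $X$ that lie in no relevant ball. Split $X_0$ into at most two sets of odd size. These sets are good. If $h=0$, there is no relevant ball, so $X=X_0$ and we are done.

Assume $h\ge1$. For $u\in X\setminus X_0$, let $w(u)$ be the least vertex lying on any path of length at most $r$ from $u$ to a relevant vertex. Partition $X\setminus X_0$ into the nonempty *clusters*

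$$X_{w,j}=\{u\in X\setminus X_0:w(u)=w,\ \operatorname{dist}(u,w)=j\},\qquad 0\le j\le r.$$

*Each cluster lies in a relevant ball.* Take $u\in X_{w,j}$ and a path defining $w(u)$, ending at a relevant vertex $v$. Then $j+\operatorname{dist}(w,v)\le r$, so $X_{w,j}\subseteq B(v)$.

Any semi-ladder in this cluster extends to a longer one in $X$: put $v$ and a vertex of $X\setminus B(v)$ first. By induction, each cluster therefore has a partition into at most $2\theta^{h-1}$ good sets. Number the sets in each of these partitions.

Group the clusters by the pair $(c(w),j)$. There are at most $(r+1)k$ groups.

*A relevant ball meets at most one cluster of each group.* Suppose $v$ is relevant and $u,u'\in B(v)$ lie in clusters of the same group. There is a walk

$$w(u)\ \cdots\ u\ \cdots\ v\ \cdots\ u'\ \cdots\ w(u')$$

made of four paths of length at most $r$. The outer two are parts of the paths defining $w(u)$ and $w(u')$, and the inner two are shortest paths.

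All vertices of the first two paths are at least $w(u)$, and all vertices of the last two are at least $w(u')$. Hence one of $w(u),w(u')$ is weakly $4r$-reachable from the other. They have the same color, so they are equal. Thus $u$ and $u'$ lie in the same cluster.

Now fix a group and an index $i$, and collect the good sets numbered $i$ from the clusters of that group. Split this collection into at most two subcollections of odd cardinality, and take the union of each. Each union has odd size, and a relevant ball meets at most one of its constituents. So each union is good.

The total number of sets is at most $2+2(r+1)k\cdot2\theta^{h-1}\le2\theta^h$. ∎

For $r=1$, the coloring in Proposition 7 is strong odd: it is proper, so the color of $v$ does not occur in $N(v)$.

**Proof of Theorem 4(a).** Let $G$ be $K_t$-minor-free, where we may assume $t\ge4$. Van den Heuvel et al. [10] proved that

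$$\operatorname{wcol}_s(G)\le\binom{s+t-2}{t-2}(t-3)(2s+1).$$

Thus $k=\operatorname{wcol}_4(G)=O(t^5)$.

In a semi-ladder, the $u_i$ are pairwise distinct, and so are the $v_i$. Suppose there is one of length $3t$ for $r=1$. At least $t$ of $u_{t+1},\dots,u_{3t}$ lie outside $\{v_1,\dots,v_t\}$, and each of them is adjacent to all of $v_1,\dots,v_t$. This gives a $K_{t,t}$ subgraph and hence a $K_t$ minor.

So $\ell_1(G)<3t$, and Proposition 7 gives

$$\chi_{so}(G)\le2k(4k+1)^{3t}=2^{O(t\log t)}.\qquad ∎$$

**Proof of Theorem 4(b).** On a nowhere dense class, $\ell_r$ is bounded by a constant $\ell$ [6]; see also [15, Section 2]. Moreover, $\operatorname{wcol}_{4r}(G)=O(n^\delta)$ for every $\delta>0$ [14]. Apply Proposition 7 with $\delta=\varepsilon/(\ell+1)$. ∎
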